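\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Go}{\mathcal{G}^{(0)}}

\title[$C^*$-uniqueness and elementary amenable isotropy]{$C^*$-uniqueness for Groupoids with Elementary Amenable Isotropy}
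\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a twisted locally compact Hausdorff \'etale groupoid $(\G,L)$ with elementary amenable isotropy at a dense set of units, we show that $\ell^1(\G,L)$ has a unique $C^*$-norm exactly when its full and reduced norms agree. In particular, all elementary amenable groups are $C^*$-unique. We also reduce the $\ell^1$-ideal intersection property for arbitrary groups and their actions to $C^*$-uniqueness of amenable subgroups.
\end{abstract}

\maketitle

\section{Introduction}

A Banach $*$-algebra is \emph{$C^*$-unique} if it carries exactly one $C^*$-norm. The notion goes back to Barnes \cite{Barnes} and Boidol \cite{Boidol}. A locally compact group $G$ is called $C^*$-unique when $L^1(G)$ is. Such a group is amenable. Groups of polynomial growth and semidirect products of abelian groups are $C^*$-unique, while some amenable non-discrete groups are not \cite{BLSV,Boidol}. Leung and Ng asked whether every discrete amenable group is $C^*$-unique \cite[Remark 3.6]{LN}, see also \cite{AT}. The best result known to us is due to Austad and Raum \cite{AR}, who treat locally virtually polycyclic groups and metabelian groups. For non-amenable groups they study the \emph{$\ell^1$-ideal intersection property}, which asks that the $\ell^1$-algebra meet every nonzero ideal of the reduced $C^*$-algebra. They obtain it, for instance, for actions of lattices in connected Lie groups and of linear groups over the integers of a number field.

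This paper concerns the $I$-norm convolution algebra $\ell^1(\G,L)$ of a locally compact Hausdorff \'etale groupoid $\G$ with a twist $L$. Write $\I=\Iso(\G)^\circ$ for the interior of the isotropy, $\I_x$ for its fiber at $x\in\Go$, and $\sigma_x$ for a $2$-cocycle describing $L$ over $\I_x$. For second-countable $\G$ and twists given by continuous $2$-cocycles, the main theorem of Austad and Ortega \cite[Theorem 3.1]{AO} states that $\ell^1(\G,L)$ is $C^*$-unique under two hypotheses: the full and reduced norms agree (\emph{weak containment}), and every $\ell^1(\I_x,\sigma_x)$ is $C^*$-unique. A version for general twists, which assumes the $\ell^1$-ideal intersection property for a dense set of fibers, is \cite[Theorem D]{AR}.

Weak containment is necessary. We show that the second hypothesis can be dropped for a wide class of isotropy groups, whatever the twist. A group is \emph{micro-supported} if it acts faithfully on a Hausdorff space so that every nonempty open set supports a nontrivial element.

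\begin{thmx}[cf.\ Theorems \ref{thm:main} and \ref{thm:class}]\label{thm:intro1}
Let $\G$ be a locally compact Hausdorff \'etale groupoid with a twist $L$.
\begin{enumerate}
\item[(a)] If $\I_x$ is elementary amenable for a dense set of $x\in\Go$, then the reduced norm is the smallest $C^*$-norm on $\ell^1(\G,L)$.
\item[(b)] Let $\G$ be second-countable. Suppose that for a comeager set of $x\in\Go$, either all amenable subgroups of $\I_x$ are elementary amenable or $\I_x$ is micro-supported. Then every nonzero ideal of $C^*_r(\G,L)$ contains a nonzero element of $\ell^1(\G,L)$.
\end{enumerate}
In both cases $\ell^1(\G,L)$ is $C^*$-unique if and only if $(\G,L)$ has the weak containment property.
\end{thmx}

When $\G$ is a group, part (a) answers the question of Leung and Ng for all elementary amenable groups, in particular for all solvable groups, and it allows any $2$-cocycle. Part (b) covers all linear groups over arbitrary fields and all weakly branch groups. Our second result replaces the sufficient conditions of \cite[Theorem C]{AR} by a necessary and sufficient one.

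\begin{thmx}[cf.\ Theorem \ref{thm:actions}]\label{thm:intro2}
All actions of a discrete group $\Gamma$ on locally compact Hausdorff spaces have the $\ell^1$-ideal intersection property if and only if every finitely generated amenable subgroup of $\Gamma$ is $C^*$-unique.
\end{thmx}

The main step towards Theorem \ref{thm:intro1} does not involve $\ell^1$ at all. For the groups in question, we show that every nonzero ideal of a reduced twisted group $C^*$-algebra meets the $C^*$-algebra of a finitely generated virtually abelian subgroup. Such a subgroup of $\I_x$ is finitely presented and has polynomial growth. It therefore maps to all nearby fibers, and a functional calculus there produces elements of $\ell^1(\G,L)$.

We do not settle the question of Leung and Ng in general. Theorem \ref{thm:intro1} also does not formally contain the theorem of \cite{AO}, since there may be $C^*$-unique groups to which our method does not apply. Our proofs do not use \cite{AO} or \cite{AR}; Remark \ref{rmk:comparison} gives a closer comparison.

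Section \ref{sec:prelims} fixes notation and lists the results we quote. Both theorems are proved in Section \ref{sec:main}. Section \ref{sec:examples} treats linear groups, some amenable groups that are not elementary amenable, and wreath products.

\section{Preliminaries}\label{sec:prelims}

From now on groups are discrete, and ideals of $C^*$-algebras are closed and two-sided. An ideal \emph{meets} a subalgebra if their intersection is nonzero.

\subsection{$C^*$-uniqueness and detection of ideals}

A subalgebra of a $C^*$-algebra $B$ \emph{detects ideals} if every nonzero ideal of $B$ meets it.

Let $\A$ be a Banach $*$-algebra with isometric involution. Every $C^*$-seminorm on $\A$ is dominated by the Banach norm. Let $B$ be the completion of $\A$ in a $C^*$-norm $\|\cdot\|$. The $C^*$-seminorms $\nu\le\|\cdot\|$ on $\A$ are the maps $a\mapsto\|a+J\|$ for ideals $J$ of $B$, and $\nu$ is a norm exactly when $J\cap\A=\{0\}$. So $\A$ detects ideals in $B$ if and only if no other $C^*$-norm on $\A$ lies below $\|\cdot\|$.

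\begin{prop}\label{prop:standard}\leavevmode
\begin{enumerate}
\item[(i)] If $B$ is the closure of a directed union of $C^*$-subalgebras $B_i$, then every nonzero ideal of $B$ meets some $B_i$.
\item[(ii)] If $A$ and $C$ are $C^*$-algebras and $A$ is nuclear, then every ideal of $A\otimes C$ is the closed linear span of the elementary tensors it contains.
\end{enumerate}
\end{prop}

Part (i) holds because a quotient map that is injective on each $B_i$ is isometric. For (ii) see \cite[Corollary 9.4.6]{BO}.

\subsection{Twisted group algebras and the Furstenberg boundary}

Let $\Gamma$ be a group and let $\sigma\in Z^2(\Gamma,\T)$ be a normalized $2$-cocycle. Define unitaries on $\ell^2(\Gamma)$ by $u_g\delta_t=\sigma(g,t)\delta_{gt}$. Their span is $\C[\Gamma,\sigma]$, and its closure in the operator norm $\|\cdot\|_r$ is $C^*_r(\Gamma,\sigma)$. The vector $\delta_e$ defines a faithful tracial state $\tau$, and $g\mapsto\Ad u_g$ is an action of $\Gamma$.

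For $H\le\Gamma$ we identify $C^*_r(H,\sigma)$ with the closed span of $\{u_h:h\in H\}$. There is a faithful conditional expectation $E_H$ onto it. If $H$ is amenable, then $C^*_r(H,\sigma)$ is nuclear and $\|\cdot\|_r$ is the largest $C^*$-seminorm on $\C[H,\sigma]$, see \cite{PR}.

By a theorem of Chou \cite[Section 2]{Chou}, the \emph{elementary amenable} groups form the smallest class that contains the finite and the abelian groups and is closed under extensions and directed unions.

The Furstenberg boundary $\partial_F\Gamma$ is the universal minimal strongly proximal compact $\Gamma$-space. As in \cite{AR}, its point stabilizers are called \emph{Furstenberg subgroups}.

\begin{prop}[{\cite[Sections 2 and 3]{BKKO}}]\label{prop:boundary}
Let $\Gamma$ be a group.
\begin{enumerate}
\item[(i)] The weak$^*$ closure of the orbit of any probability measure on $\partial_F\Gamma$ contains a point mass.
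\item[(ii)] The fixed point set in $\partial_F\Gamma$ of each $g\in\Gamma$ is open.
\item[(iii)] Furstenberg subgroups are amenable.
\end{enumerate}
\end{prop}

Here (i) is strong proximality, and (ii) is Frol\'ik's theorem applied to the extremally disconnected space $\partial_F\Gamma$.

\subsection{Groupoids, twists and their algebras}

Throughout, $\G$ is a locally compact Hausdorff \'etale groupoid with range and source maps $r$ and $s$. We put $\G_x=s^{-1}(x)$ and $\G^x=r^{-1}(x)$. A \emph{twist} is a Fell line bundle $L$ over $\G$, which is equivalent to a central extension of $\G$ by $\T$, see \cite{Kumjian,Renault}. It is trivial over $\Go$. A continuous $2$-cocycle gives a twist whose underlying bundle is $\G\times\C$.

The compactly supported continuous sections of $L$ form a normed $*$-algebra $C_c(\G,L)$ with
\[
(fh)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)h(\beta),\qquad f^*(\gamma)=f(\gamma^{-1})^*,
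\]
\[
\|f\|_I=\sup_{x\in\Go}\max\Big\{\sum_{\gamma\in\G_x}|f(\gamma)|,\sum_{\gamma\in\G^x}|f(\gamma)|\Big\}.
\]
The two sums in the last line depend continuously on $x$. The completion is $\ell^1(\G,L)$.

The regular representation on $\ell^2(\G_x,L)$ is given by $\lambda_x(f)(h|_{\G_x})=(fh)|_{\G_x}$, and we have $\|h|_{\G_x}\|_2^2=(h^*h)(x)$. The reduced norm $\|f\|_r=\sup_x\|\lambda_x(f)\|$ is a $C^*$-norm on $\ell^1(\G,L)$, with completion $C^*_r(\G,L)$. The pair $(\G,L)$ has the \emph{weak containment property} if $\|\cdot\|_r$ is the largest $C^*$-norm on $\ell^1(\G,L)$.

The isotropy $\Iso(\G)=\{\gamma:r(\gamma)=s(\gamma)\}$ is closed. Its interior $\I$ is an open subgroupoid containing $\Go$, and $\ell^1(\I,L)\subseteq\ell^1(\G,L)$ isometrically. A choice of unit vectors identifies the finitely supported sections over the group $\I_x$ with $\C[\I_x,\sigma_x]$ for some normalized $2$-cocycle $\sigma_x$. Restriction $f\mapsto f_x:=f|_{\I_x}$ is a $*$-homomorphism of $C_c(\I,L)$ onto $\C[\I_x,\sigma_x]$, and it extends to the $\ell^1$-completions. For $f\in C_c(\I,L)$ we have
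\begin{equation}\label{eq:sup}
\|f\|_I=\sup_{y\in\Go}\|f_y\|_1,\qquad \|f\|_r=\sup_{y\in\Go}\|f_y\|_r .
\end{equation}
For the second formula, note that $\G_x$ is partitioned by the sets $\I_{r(\gamma)}\gamma$. On the $\ell^2$-sections over such a set, $\lambda_x(f)$ is unitarily equivalent to the regular representation of $f_{r(\gamma)}$.

\section{$C^*$-uniqueness for twisted groupoid convolution algebras}\label{sec:main}

The main theorem is most conveniently stated for the following class of groups.

\medskip
\noindent\textbf{Definition.} A group $\Gamma$ belongs to the class $\D$ if, for every $\sigma\in Z^2(\Gamma,\T)$, every nonzero ideal of $C^*_r(\Gamma,\sigma)$ meets $C^*_r(H,\sigma)$ for some finitely generated virtually abelian subgroup $H\le\Gamma$.

\begin{thm}\label{thm:main}
Let $\G$ be a locally compact Hausdorff \'etale groupoid with a twist $L$. Assume one of the following.
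\begin{enumerate}
\item[(a)] For a dense set of $x\in\Go$, the group $\I_x$ is amenable and belongs to $\D$.
\item[(b)] $\G$ is second-countable, and $\I_x\in\D$ for a comeager set of $x\in\Go$.
\end{enumerate}
Then $\ell^1(\G,L)$ detects ideals in $C^*_r(\G,L)$, and it is $C^*$-unique if and only if $(\G,L)$ has the weak containment property. In case (a), every $C^*$-norm on $\ell^1(\G,L)$ dominates the reduced norm.
\end{thm}

\begin{thm}\label{thm:class}
A group $\Gamma$ belongs to $\D$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\Gamma$ is elementary amenable. More generally, $\Gamma$ has an amenable normal subgroup $N\in\D$ with $\Gamma/N$ elementary amenable.
\item[(ii)] Some Furstenberg subgroup of $\Gamma$ belongs to $\D$. This holds if all amenable subgroups of $\Gamma$ are elementary amenable.
\item[(iii)] $\Gamma$ is micro-supported.
\end{enumerate}
\end{thm}

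Together these give Theorem \ref{thm:intro1}. We treat groups first and then pass to groupoids.

\subsection{Ideals of twisted group algebras}

Fix $\Gamma$ and $\sigma$, and abbreviate $B=C^*_r(\Gamma,\sigma)$ and $B_H=C^*_r(H,\sigma)$. Since $\tau$ is faithful, an ideal $J$ is zero as soon as $\tau$ is a weak$^*$ limit of states vanishing on $J$. The next lemma supplies such states. Its estimate is an orthogonality argument familiar from the theory of characters, compare \cite{Bekka}.

\begin{lemma}\label{lem:state}
Let $H\le\Gamma$ be amenable, let $D$ be a $C^*$-algebra with $B_H\subseteq D\subseteq B$, and let $J$ be an ideal of $B$ with $J\cap D=\{0\}$. Then $B$ has a state $\varphi$ with
\[
\varphi|_J=0,\qquad \varphi|_D=\tau|_D,\qquad \varphi\circ\Ad u_h=\varphi\quad(h\in H).
\]
If $g\in\Gamma$ and the set $H\cap\{hgh^{-1}g^{-1}:h\in H\}$ has at least $n$ elements, then $|\varphi(u_g)|^2\le 1/n$.
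\end{lemma}

\begin{proof}
The algebra $D$ embeds unitally in $B/J$, so $\tau|_D$ extends to a state of $B$ vanishing on $J$. The set of all such extensions is convex, weak$^*$ compact and invariant under $\Ad u_h$ for $h\in H$. By amenability it contains a fixed point $\varphi$.

Choose $h_1,\dots,h_n\in H$ such that the $k_i=h_igh_i^{-1}g^{-1}$ are distinct elements of $H$. Then $u_{h_i}u_gu_{h_i}^*=c_iu_{k_i}u_g$ for some $c_i\in\T$. Put $v=\frac1n\sum_ic_iu_{k_i}\in B_H$. Invariance and the Cauchy--Schwarz inequality give
\[
|\varphi(u_g)|^2=|\varphi(vu_g)|^2\le\varphi(vv^*)=\tau(vv^*)=1/n.\qedhere
\]
\end{proof}

For a normal subgroup $N$, let $R_N$ be the $*$-algebra of elements of $\C[\Gamma,\sigma]$ that commute with $B_N$. The support of such an element is a finite set invariant under conjugation by $N$.

\begin{lemma}\label{lem:commutant}
If $N$ is an amenable normal subgroup of $\Gamma$, then $D=C^*(B_N\cup R_N)$ detects ideals in $B$.
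\end{lemma}

\begin{proof}
Suppose $J\cap D=\{0\}$, and take $\varphi$ from Lemma \ref{lem:state} with $H=N$. It suffices to show that $\varphi(u_g)=\tau(u_g)$ for every $g\in\Gamma$.

If $\{hgh^{-1}:h\in N\}$ is infinite, there are infinitely many commutators $hgh^{-1}g^{-1}$ with $h\in N$, and they all lie in $N$. Hence $\varphi(u_g)=0=\tau(u_g)$.

Otherwise the closed convex hull of $\{u_hu_gu_h^*:h\in N\}$ is a compact subset of a finite-dimensional subspace of $\C[\Gamma,\sigma]$. It contains an $N$-fixed point $c$, and $c\in R_N\subseteq D$. Both $\varphi$ and $\tau$ are constant on the hull, so $\varphi(u_g)=\varphi(c)=\tau(c)=\tau(u_g)$.
\end{proof}

\begin{prop}\label{prop:extension}
Let $N\in\D$ be an amenable normal subgroup of $\Gamma$ with $\Gamma/N$ finite or cyclic. Then $\Gamma\in\D$.
\end{prop}

\begin{proof}
Let $J$ be a nonzero ideal of $B$. By Lemma \ref{lem:commutant} and Proposition \ref{prop:standard}(i), $J$ meets $C^*(B_N\cup S)$ for some finite $S\subseteq R_N$. The algebra $C=C^*(S\cup\{1\})$ commutes with the nuclear algebra $B_N$. Multiplication therefore defines a surjective $*$-homomorphism $B_N\otimes C\to C^*(B_N\cup S)$. Applying Proposition \ref{prop:standard}(ii) to the preimage of $J$, we find $a\in B_N$ and $c\in C$ with $0\ne ac\in J$.

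The element $z=E_N(cc^*)$ is positive and central in $B_N$. For $b\in B_N$ we have $E_N(bcc^*b^*)=bzb^*$, so faithfulness of $E_N$ gives
\begin{equation}\label{eq:ann}
bc=0\iff bz=0.
\end{equation}
Consider
\[
I=\{b\in\overline{zB_N}:bc\in J\}.
\]
This is an ideal of $B_N$, because $z$ and $c$ commute with $B_N$. It contains $za$, which is nonzero by \eqref{eq:ann}. Since $N\in\D$, there are a finitely generated virtually abelian $H\le N$ and a nonzero $b\in I\cap B_H$. If $bz$ were zero, then $b$ would annihilate $\overline{zB_N}$, which contains $b^*$. Thus $bz\neq0$, and $bc\ne0$ by \eqref{eq:ann}.

Let $T$ be the union of the supports of the elements of $S$, and put $M=\langle T\rangle$. The finite set $T$ is invariant under conjugation by $N$. Hence $H$ normalizes $M$, the set $HM$ is a finitely generated subgroup, and
\[
0\ne bc\in J\cap B_{HM}.
\]

It remains to show that $HM$ is virtually abelian. The kernel $N_0$ of the action of $N$ on $T$ has finite index in $N$ and centralizes $M$. The group $M/(M\cap N)$ embeds in $\Gamma/N$, so there is $m\in M$ such that $(M\cap N)\langle m\rangle$ has finite index in $M$. As $M\cap N_0$ is central in $M$, the subgroup $M_1=(M\cap N_0)\langle m\rangle$ is abelian, and it has finite index in $M$. Choose an abelian subgroup $H_1\le H\cap N_0$ of finite index in $H$, and write $H=\bigcup_ih_iH_1$ and $M=\bigcup_jm_jM_1$ as finite unions. Since $H_1$ centralizes $M$, the group $H_1M_1$ is abelian and $HM=\bigcup_{i,j}h_im_jH_1M_1$.
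\end{proof}

The next result holds for every group. Contracting states on the boundary is a standard method in the theory of $C^*$-simplicity \cite{BKKO,Haagerup}, and maximal ideals of $C^*_r(\Gamma)$ were related to Furstenberg subgroups in \cite{BBLS}. The additional point here is to contract the base point together with the state.

\begin{prop}\label{prop:furstenberg}
If $\Lambda$ is a Furstenberg subgroup of $\Gamma$, then $B_\Lambda$ detects ideals in $B$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the stabilizer of $z\in\partial_F\Gamma$, and suppose $J\cap B_\Lambda=\{0\}$. By Lemma \ref{lem:state} there is a state of $B$ that vanishes on $J$ and equals $\tau$ on $B_\Lambda$. Extend it to a state $\varphi$ on all bounded operators on $\ell^2(\Gamma)$. Represent $C(\partial_F\Gamma)$ by $m(f)\delta_t=f(tz)\delta_t$, so that $m(f)u_g=u_gm(f\circ g)$. Let $\mu$ be the probability measure $\varphi\circ m$.

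By Proposition \ref{prop:boundary}(i) there are a net $(g_i)$ in $\Gamma$ and a point $w$ with $\frac12g_i(\mu+\delta_z)\to\delta_w$. Point masses are extreme, so $g_i\mu\to\delta_w$ and $g_iz\to w$. After passing to a subnet, the states $\varphi(u_{g_i}^*\,\cdot\,u_{g_i})$ converge weak$^*$ to a state $\psi$. Then $\psi|_J=0$ and $\psi(m(f))=f(w)$. In particular, every $m(f)$ lies in the multiplicative domain of $\psi$.

Let $g\ne e$. If $gw\ne w$, choose $f$ with $f(w)=1$ and $f(gw)=0$. Then
\[
\psi(u_g)=\psi(m(f)u_g)=\psi(u_gm(f\circ g))=\psi(u_g)f(gw)=0.
\]
If $gw=w$, then $g$ eventually fixes $g_iz$, by Proposition \ref{prop:boundary}(ii). So eventually $g_i^{-1}gg_i\in\Lambda\setminus\{e\}$ and $\varphi(u_{g_i}^*u_gu_{g_i})=0$. Again $\psi(u_g)=0$. Therefore $\psi|_B=\tau$, and $J=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(i) Let $\mathcal Q$ be the class of amenable groups $Q$ with the following property: every group that has an amenable normal subgroup in $\D$ with quotient $Q$ belongs to $\D$. By Proposition \ref{prop:extension}, $\mathcal Q$ contains the finite and the cyclic groups. Applying the defining property twice shows that $\mathcal Q$ is closed under extensions. By Proposition \ref{prop:standard}(i), $\D$ is closed under directed unions, and hence so is $\mathcal Q$. Thus $\mathcal Q$ contains all abelian groups, and by Chou's theorem all elementary amenable groups. The first assertion is the case $N=\{e\}$.

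(ii) A nonzero ideal of $B$ intersects $B_\Lambda$ in a nonzero ideal, by Proposition \ref{prop:furstenberg}. So $\Lambda\in\D$ implies $\Gamma\in\D$. The second sentence follows from (i) and Proposition \ref{prop:boundary}(iii).

(iii) We use commutators with elements of small support, a common device for these groups, compare \cite{LBMB}. The space on which $\Gamma$ acts has no isolated points, because a singleton cannot support a nontrivial element. So every $g\neq e$ moves infinitely many points.

Let $F\subseteq\Gamma\setminus\{e\}$ be finite and let $n\ge1$. Choose points $p_g$, $g\in F$, one after another so that the $2|F|$ points $p_g$ and $gp_g$ are distinct. They have open neighborhoods $U_g\ni p_g$ such that the $2|F|$ sets $U_g$ and $gU_g$ are pairwise disjoint. Choose nontrivial $h_{g,1},\dots,h_{g,n}\in\Gamma$ supported in pairwise disjoint open subsets of $U_g$.

The elements $h_{g,i}$ and $gh_{g,i}g^{-1}$ have pairwise disjoint supports, so they generate a finitely generated abelian group $H_{F,n}$. For fixed $g\in F$, the commutators $h_{g,i}\,gh_{g,i}^{-1}g^{-1}$ lie in $H_{F,n}$. They are distinct, since the $i$-th one agrees with $h_{g,i}$ on $U_g$.

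Suppose an ideal $J$ meets none of the algebras $B_{H_{F,n}}$. Lemma \ref{lem:state} gives states $\varphi_{F,n}$ vanishing on $J$ with $|\varphi_{F,n}(u_g)|^2\le1/n$ for $g\in F$. They converge weak$^*$ to $\tau$ as $F$ and $n$ increase, so $J=\{0\}$.
\end{proof}

\subsection{From the isotropy groups to the groupoid}

Let $\nu\le\|\cdot\|_I$ be a $C^*$-seminorm on $C_c(\G,L)$. Following Christensen and Neshveyev \cite{CN1,CN2}, we localize it at $x\in\Go$ by setting
\[
\nu_x(b)=\inf\{\nu(f):f\in C_c(\I,L),\ f_x=b\},\qquad b\in\C[\I_x,\sigma_x].
\]
This is a $C^*$-seminorm. Indeed, it is the norm in the quotient of the Hausdorff completion of $(C_c(\I,L),\nu)$ by the closure of $\{f:f_x=0\}$.

Let $K_x=\{k\in C_c(\Go):0\le k\le1,\ k(x)=1\}$. Then
\begin{equation}\label{eq:local}
\nu_x(f_x)=\inf_{k\in K_x}\nu(kf),\qquad f\in C_c(\I,L).
\end{equation}
The inequality $\le$ holds because $(kf)_x=f_x$. Conversely, suppose $f'_x=f_x$ and let $\varepsilon>0$. The function $y\mapsto\|f_y-f'_y\|_1$ is continuous and vanishes at $x$, so some $k\in K_x$ satisfies $\|k(f-f')\|_I<\varepsilon$. Then $\nu(kf)\le\nu(kf')+\varepsilon\le\nu(f')+\varepsilon$.

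The seminorms $\nu_x$ control $\nu$ from below. The compression used to see this comes from the uniqueness theorems of \cite{BNRSW,Armstrong}.

\begin{lemma}\label{lem:dense}
If $\nu_x\ge\|\cdot\|_r$ on $\C[\I_x,\sigma_x]$ for all $x$ in a dense set $Y\subseteq\Go$, then $\nu\ge\|\cdot\|_r$ on $C_c(\G,L)$.
\end{lemma}

\begin{proof}
Let $f\in C_c(\G,L)$, and let $P$ be the compact set $\supp(f)\setminus\I$. The compact set $P\cap\Iso(\G)$ has empty interior. Covering it by finitely many open bisections shows that $Z=s(P\cap\Iso(\G))$ is nowhere dense in $\Go$.

Let $x\in Y\setminus Z$. Then $(x,x)$ lies outside the compact set $(r,s)(P)$. So there is $k\in K_x$ such that $\supp(k)\times\supp(k)$ is disjoint from $(r,s)(P)$. It follows that $kfk\in C_c(\I,L)$, and
\[
|f(x)|\le\|(kfk)_x\|_r\le\nu_x((kfk)_x)\le\nu(kfk)\le\nu(f).
\]
As $Y\setminus Z$ is dense, $|f(x)|\le\nu(f)$ for all $x\in\Go$.

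Evaluation at any $x\in\Go$ therefore extends to a positive functional on the Hausdorff completion for $\nu$. This gives $(h^*f^*fh)(x)\le\nu(f)^2(h^*h)(x)$ for all $f,h\in C_c(\G,L)$, which means that $\|\lambda_x(f)\|\le\nu(f)$.
\end{proof}

The next lemma is where we use that $\nu$ is a norm on all of $\ell^1(\G,L)$. It applies Dixmier's functional calculus \cite{Dixmier} uniformly over a neighborhood of $x$.

\begin{lemma}\label{lem:calculus}
Let $\nu$ be a $C^*$-norm on $\ell^1(\G,L)$, let $x\in\Go$, and let $H\le\I_x$ be finitely generated and virtually abelian. Then $\nu_x(b)\ge\|b\|_r$ for all $b\in\C[H,\sigma_x]$.
\end{lemma}

\begin{proof}
Suppose $\nu_x(b)<\|b\|_r$. Passing to $b^*b$, we may assume $b=b^*$. Let $S$ be a finite symmetric generating set of $H$ containing the identity and the support of $b$. For each $h\in S$ pick an open bisection in $\I$ containing $h$. For $y$ in a small open neighborhood $V$ of $x$, let $\theta_y(h)$ be the element of this bisection over $y$.

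The group $H$ has a finite presentation on $S$. Evaluating a relator at $(\theta_y(h))_{h\in S}$ gives a continuous map $V\to\I$ whose value at $x$ lies in the open set $\Go$. After shrinking $V$, all relators evaluate to units. Then each $\theta_y$, $y\in V$, extends to a homomorphism $H\to\I_y$.

The set $U=\bigcup_{y\in V}\theta_y(S)$ is open, symmetric and contains $S$. So there is a self-adjoint $f\in C_c(\I,L)$, supported in $U$, with $f_x=b$. By \eqref{eq:local} we may multiply $f$ by an element of $K_x$ and assume that $\nu(f)<\|b\|_r$.

For $t\in\R$ put $w(t)=\sum_{j\ge1}(itf)^j/j!\in\ell^1(\I,L)$. Write $w(t)=p+q$, where $p$ is the sum of the terms with $j\le n:=\lceil6|t|\,\|f\|_I\rceil$. Since $j!\ge(j/3)^j$, each term with $j>n$ has $I$-norm at most $2^{-j}$. Thus $\|q\|_I\le1$. As $w(t)_y=\exp(itf_y)-1$ and $f_y$ is self-adjoint, we get
\[
\|p_y\|_2\le\|p_y\|_r\le3\qquad(y\in\Go).
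\]
Moreover, $p_y$ is supported in $\theta_y(S^n)$ for $y\in V$, and it vanishes for $y\notin V$. The Cauchy--Schwarz inequality and \eqref{eq:sup} now give
\[
\|w(t)\|_I\le1+3|S^n|^{1/2}.
\]
Since $H$ has polynomial growth, the right-hand side grows at most polynomially in $|t|$.

Choose $\chi\in C_c^\infty(\R)$ with $\chi=0$ on $[-\nu(f),\nu(f)]$ and $\chi(\pm\|b\|_r)=1$. Write $\chi(\xi)=\int\rho(t)e^{it\xi}\,dt$ with $\rho$ a Schwartz function, and note that $\int\rho=\chi(0)=0$. By the estimate above, the Bochner integral
\[
a=\int_\R\rho(t)w(t)\,dt
\]
converges in $\ell^1(\I,L)$. Every $*$-homomorphism $\pi$ from $\ell^1(\I,L)$ to a $C^*$-algebra satisfies $\pi(a)=\chi(\pi(f))$. Taking for $\pi$ the map to the $\nu$-completion gives $\nu(a)=0$. Taking the restriction map to $C^*_r(\I_x,\sigma_x)$ gives $a_x=\chi(b)$. This is nonzero, because one of $\pm\|b\|_r$ lies in the spectrum of $b$. So $a\neq0$, contradicting that $\nu$ is a norm.
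\end{proof}

When $\I_x$ is not amenable we also need an upper bound for $\nu_x$. The following is a twisted variant of a result of Christensen and Neshveyev \cite[Theorem 5.1]{CN2}.

\begin{lemma}\label{lem:generic}
If $\G$ is second-countable, there is a comeager set $X_0\subseteq\Go$ such that $\nu_x\le\|\cdot\|_r$ whenever $x\in X_0$ and $\nu\le\|\cdot\|_r$.
\end{lemma}

\begin{proof}
For $f\in C_c(\I,L)$ put $N_f(y)=\|f_y\|_r$. Given $c\ge0$, we have $N_f(y)>c$ if and only if $(h^*f^*fh)(y)>c^2(h^*h)(y)$ for some $h\in C_c(\I,L)$. Hence $N_f$ is lower semicontinuous, and so it is continuous at a comeager set of points.

The space $C_c(\I,L)$ is separable in the $I$-norm, and $|N_f-N_{f'}|\le\|f-f'\|_I$. Thus there is a comeager set $X_0$ at whose points all the functions $N_f$ are continuous. For $x\in X_0$, formulas \eqref{eq:local} and \eqref{eq:sup} give
\[
\nu_x(f_x)\le\inf_{k\in K_x}\sup_y\,k(y)N_f(y)=\|f_x\|_r.\qedhere
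\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu$ be a $C^*$-norm on $\ell^1(\G,L)$. In case (b), assume also that $\nu\le\|\cdot\|_r$. There is a dense set $Y\subseteq\Go$ such that $\I_x\in\D$ and $\nu_x\le\|\cdot\|_r$ for all $x\in Y$. In case (a) this follows from amenability of the fibers. In case (b) it follows from Lemma \ref{lem:generic} and the Baire category theorem.

Fix $x\in Y$. There is an ideal $J_x$ of $C^*_r(\I_x,\sigma_x)$ with $\nu_x(b)=\|b+J_x\|$ for all $b\in\C[\I_x,\sigma_x]$. By Lemma \ref{lem:calculus}, the quotient map is isometric on $C^*_r(H,\sigma_x)$ for every finitely generated virtually abelian $H\le\I_x$. Since $\I_x\in\D$, this forces $J_x=\{0\}$, that is, $\nu_x=\|\cdot\|_r$. Lemma \ref{lem:dense} now gives $\nu\ge\|\cdot\|_r$ on $C_c(\G,L)$, and by continuity on $\ell^1(\G,L)$.

This proves the last assertion of the theorem. It also shows in both cases that no other $C^*$-norm lies below $\|\cdot\|_r$, so $\ell^1(\G,L)$ detects ideals in $C^*_r(\G,L)$. Under weak containment every $C^*$-norm lies below $\|\cdot\|_r$, and hence equals it. Conversely, if $\|\cdot\|_r$ is the only $C^*$-norm, then it is the largest one.
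\end{proof}

We turn to Theorem \ref{thm:intro2}. It concerns $\ell^1(\Gamma,C_0(X))$, which is in general smaller than the $I$-norm algebra of the transformation groupoid.

\begin{thm}\label{thm:actions}
For a group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every finitely generated amenable subgroup of $\Gamma$ is $C^*$-unique.
\item[(ii)] For every subgroup $H\le\Gamma$, the algebra $\ell^1(H)$ detects ideals in $C^*_r(H)$.
\item[(iii)] For every action of $\Gamma$ on a locally compact Hausdorff space $X$, the algebra $\ell^1(\Gamma,C_0(X))$ detects ideals in $C_0(X)\rtimes_r\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Propositions \ref{prop:furstenberg} and \ref{prop:standard}(i), a nonzero ideal of $C^*_r(H)$ meets $C^*_r(\Lambda)$ for a finitely generated subgroup $\Lambda$ of a Furstenberg subgroup of $H$. The group $\Lambda$ is amenable, hence $C^*$-unique, so the ideal meets $\ell^1(\Lambda)$.

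(ii)$\Rightarrow$(iii). Let $\G$ be the transformation groupoid with the trivial twist. Then $C^*_r(\G)=C_0(X)\rtimes_r\Gamma$, and $\I_x$ is the group of elements that fix a neighborhood of $x$ pointwise. Let $J$ be an ideal that does not meet $\ell^1(\Gamma,C_0(X))$, and put $\nu(f)=\|f+J\|$.

Let $x\in X$ and $b\in\C[\I_x]$. The group $H$ generated by the support of $b$ fixes an open neighborhood $V$ of $x$ pointwise. So $C_0(V)\otimes C^*_r(H)=C_0(V)\rtimes_rH$ is a $C^*$-subalgebra of $C^*_r(\G)$. Suppose $J$ meets it. By Proposition \ref{prop:standard}(ii), $J$ contains some $k\otimes a\ne0$. Then $\{a':k\otimes a'\in J\}$ is a nonzero ideal of $C^*_r(H)$, so it contains a nonzero $a'\in\ell^1(H)$. But $k\otimes a'\in\ell^1(\Gamma,C_0(X))$, a contradiction.

Hence $\nu(k\otimes b)=\|k\|_\infty\|b\|_r$ for all $k\in C_c(V)$, and \eqref{eq:local} gives $\nu_x(b)=\|b\|_r$. Lemma \ref{lem:dense} shows that $J=\{0\}$.

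(iii)$\Rightarrow$(i). Let $\Lambda\le\Gamma$ be amenable. Put $X=\Gamma/\Lambda$ and $A=C_0(X)\rtimes_r\Gamma$, and let $p\in C_0(X)$ be the indicator function of the coset $\Lambda$. The map $a\mapsto pa$ identifies $C^*_r(\Lambda)$ with $pAp$, and $\ell^1(\Lambda)$ with $p\,\ell^1(\Gamma,C_0(X))\,p$.

A nonzero ideal $I$ of $pAp$ generates an ideal $J$ of $A$ with $pJp=I$. By (iii) there is a nonzero $f\in J\cap\ell^1(\Gamma,C_0(X))$. Finite sums of distinct projections $u_gpu_g^*$ form an approximate unit of $A$, so $pu_g^*fu_hp\ne0$ for some $g,h\in\Gamma$. This element lies in $I\cap\ell^1(\Lambda)$. Thus $\ell^1(\Lambda)$ detects ideals in $C^*_r(\Lambda)$. As $\Lambda$ is amenable, it is $C^*$-unique.
\end{proof}

\begin{rmk}\label{rmk:comparison}
(1) The proof of \cite[Theorem 3.1]{AO} uses that, for a $C^*$-norm $\nu$, the seminorm $\nu_x$ extends to a \emph{norm} on $\ell^1(\I_x,\sigma_x)$. This is the injectivity of the map called $\Psi_x$ there. We were unable to verify that step in the arXiv version. We have therefore used neither that theorem nor \cite[Theorem D]{AR}, which follows the same strategy. Lemma \ref{lem:calculus} is our substitute.

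(2) If one grants \cite[Theorem D]{AR}, then Proposition \ref{prop:furstenberg} weakens the fiber hypothesis of \cite{AO} directly. It is then enough that, for a dense set of $x$, the algebra $\ell^1(\Lambda_x,\sigma_x)$ be $C^*$-unique for one Furstenberg subgroup $\Lambda_x$ of $\I_x$.

(3) The arXiv version of \cite[Theorem A]{AR} also lists all actions of acylindrically hyperbolic groups. We do not recover this case. Every group embeds in an acylindrically hyperbolic free product, so by Theorem \ref{thm:actions} it is equivalent to a positive answer to the question of Leung and Ng.
\end{rmk}

\section{Examples}\label{sec:examples}

All groups below belong to $\D$, so they may occur as fibers in Theorem \ref{thm:main}, with arbitrary twists.

\begin{exmp}[Elementary amenable isotropy]\label{ex:EA}
If $\Gamma$ is elementary amenable, then $\ell^1(\Gamma,\sigma)$ is $C^*$-unique for every $\sigma\in Z^2(\Gamma,\T)$. This includes free solvable groups and iterated wreath products of abelian groups, of any derived length. Amenable groupoids have the weak containment property for all continuous $2$-cocycles \cite[Proposition 6.1.8]{ADR}. Hence $\ell^1(\G,\sigma)$ is $C^*$-unique for every $\sigma$ whenever $\G$ is second-countable, amenable, and has elementary amenable isotropy at a dense set of units.
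\end{exmp}

\begin{exmp}[Linear groups]
Let $\Gamma\le\mathrm{GL}_n(K)$ for an arbitrary field $K$. By the Tits alternative \cite{Tits}, its finitely generated amenable subgroups are virtually solvable. So all its amenable subgroups are elementary amenable, and $\Gamma\in\D$. By Example \ref{ex:EA} and Theorem \ref{thm:actions}, every action of $\Gamma$ has the $\ell^1$-ideal intersection property. The same holds for every subgroup of a connected Lie group, regarded as a discrete group, since the adjoint representation has central kernel. This extends the results of \cite{AR} on lattices and on linear groups over rings of integers.
\end{exmp}

\begin{exmp}[Micro-supported groups]
Weakly branch groups and topological full groups of minimal homeomorphisms of the Cantor set are micro-supported. The first Grigorchuk group $\mathfrak G$ is weakly branch and amenable \cite{Grigorchuk}, and these full groups are amenable \cite{JM}. So $\mathfrak G$ and the full groups are $C^*$-unique for every $2$-cocycle.

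More is true for $\mathfrak G$. It is a torsion group, so its finitely generated virtually abelian subgroups are finite. Hence every nonzero ideal of $C^*(\mathfrak G)$ meets $\C[\mathfrak G]$, and the group ring $\C[\mathfrak G]$ itself has a unique $C^*$-norm. This stronger property is the subject of \cite[Question 6.8]{GMR}; see \cite{Scarparo} for an earlier example that is not locally finite.
\end{exmp}

\begin{exmp}[Wreath products]
Let $A$ be a nontrivial elementary amenable group and let $G$ be any group. Put $N=\bigoplus_GA$ and $\Gamma=A\wr G=N\rtimes G$. We claim that $\Gamma\in\D$. If $G$ is finite, then $\Gamma$ is elementary amenable, so assume that $G$ is infinite.

Fix $a\in A\setminus\{e\}$, and let $a_v\in N$ be its copy in the coordinate $v\in G$. If $g\in\Gamma$ has image $t\ne e$ in $G$, then $a_vga_v^{-1}g^{-1}\in N$ has support exactly $\{v,tv\}$. So $g$ has infinitely many conjugates under $N$. It follows that $R_N\subseteq B_N$, and by Lemma \ref{lem:commutant} the algebra $B_N$ detects ideals. Since $N\in\D$, the claim follows.

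Consequently $\ell^1(A\wr G,\sigma)$ is $C^*$-unique for every amenable $G$ and every $\sigma$. The case of finite abelian $A$, countable $G$ and trivial $\sigma$ is \cite[Example 4.4]{AO}.
\end{exmp}

\end{document}
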